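# On point singularities of the defocusing Schrödinger equation in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Laplacian on $\mathbb R^3\setminus\{0\}$ supports a one-parameter family of point interactions. We prove that none of them, and no nonlinear or renormalised substitute, survives in the defocusing cubic Schrödinger equation. Every solution on the punctured space with bounded energy away from the puncture is an ordinary $H^1(\mathbb R^3)$ solution. Nothing is assumed at the puncture. Quantitatively, a solution outside a ball of radius $\varepsilon$ with bounded energy at unit distance is $|\log\varepsilon|^{-1/4}$-close to a solution on $\mathbb R^3$, whatever happens inside the ball. The key step is a Schrödinger analogue of the Brezis–Véron theorem on removable singularities, which holds exactly for the powers $p\ge3$.

## 1. Introduction

A *point interaction* in $\mathbb R^3$ is a self-adjoint realisation of the Laplacian that differs from the free one only through a boundary condition at one point. These realisations form a one-parameter family $-\Delta_\alpha$. Their states may carry a singularity $q/(4\pi|x|)$, whose coefficient $q$ is called the *charge*. They describe resonant scatterers, which remain visible as their size tends to zero [2].

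Georgiev, Michelangeli and Scandone [12] determined the Sobolev spaces adapted to $-\Delta_\alpha$. Their motivation was the study of equations such as
$$
i\partial_tu=-\Delta_\alpha u+|u|^{p-1}u ,\tag{1.1}
$$
meant to describe a nonlinear wave in the presence of an impurity. That programme has since been carried out for Hartree nonlinearities [18] and for small powers. In three dimensions, Cacciapuoti, Finco and Noja [7] proved well-posedness for $1<p<\frac32$; see also [13]. The variational theory of standing waves, which requires $p<2$, is developed in [1, 11, 14]. These works stop short of the cubic power, which is the one that occurs in the Gross–Pitaevskii theory of impurities in a condensate [17].

The visible obstacle is that $|x|^{-1}\notin L^{p+1}_{\rm loc}$ for $p\ge2$. This alone proves little. A point interaction is itself defined by removing a divergence, and one may hope to remove further ones by a nonlinear boundary condition, a different singular profile, or counterterms. The real question is whether the cubic equation admits *any* point interaction.

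For stationary solutions the answer is classical. Brezis and Véron [6] proved that isolated singularities of $-\Delta Q+|Q|^{p-1}Q=0$ in $\mathbb R^3$ are removable when $p\ge3$, while singular solutions exist when $p<3$ [22]. The link between such singular solutions and point interactions is studied in [5]. Removability rests there on the maximum principle, through the universal bound of Keller and Osserman [15]. The Schrödinger evolution has no maximum principle, and we know of no counterpart of this theorem for it.

We prove such a counterpart and use it to answer the question. Theorem 3.1 states that for $p\ge3$ an isolated spatial singularity of a time-dependent solution is removable, with no growth condition. Theorem 3.2 states that for $p=3$ the only solutions on the punctured space with bounded energy away from the puncture are the ordinary ones. Theorem 3.3 is a quantitative version for defects of positive size, and it shows that every stable zero-range approximation has a trivial limit.

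There are two ingredients. First, after averaging in time and angle, the conservation of momentum yields a scalar differential inequality for the density, and this inequality *does* obey a comparison principle. The underlying identity is the Morawetz identity [16]. Tao [21] used related identities to obtain bounds independent of the data, and our choice of time cut-off follows the test function method [19].

Second, we need weak–strong uniqueness without an energy inequality, because the defect might supply energy. This rules out the usual argument, for which see Struwe [20]. We apply instead the interaction Morawetz estimate of Colliander, Keel, Staffilani, Takaoka and Tao [9] to the *difference* of two solutions. This is akin to its frequency-localised use in [10]. We combine it with a regularisation of the data in the manner of Bona and Smith [4].

Section 2 fixes the setting and Section 3 states the results. Sections 4–6 contain the estimates. Section 7 completes the proofs and discusses the transition at $p=3$. The comparison lemma is proved in the Appendix.

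## 2. Three-dimensional Schrödinger equation with a point defect

We recall two facts about the linear theory, for orientation only. Let $G_\lambda(x)=e^{-\sqrt\lambda|x|}/(4\pi|x|)$. For $\alpha\ge0$ and $s\in(\frac12,\frac32)$, the domain of $(-\Delta_\alpha)^{s/2}$ is
$$
H^s_\alpha(\mathbb R^3)=H^s(\mathbb R^3)\dotplus\operatorname{span}\{G_\lambda\}
$$
[12, Theorem 3.1]. Thus the charge is measured by $|x|u$ near the origin. Moreover, $-\Delta_\alpha$ is the norm resolvent limit of operators $-\Delta+V_\varepsilon$ with suitable resonant potentials supported in $\{|x|\le\varepsilon\}$ [2, Chapter I.1].

Away from the defect, every such model reduces to
$$
i\partial_tu=-\Delta u+|u|^{p-1}u .\tag{2.1}
$$
We study (2.1) with no boundary condition at all. Throughout, $I$ is a bounded open time interval.

A **local solution** on $I\times\Omega$ is a function $u\in L^2_{\rm loc}(I;H^1_{\rm loc}(\Omega))$ with $|u|^p\in L^2_{\rm loc}(I\times\Omega)$ that satisfies (2.1) in distributions. Every classical solution is a local solution.

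Let $Y\subset\mathbb R^3$ be a finite set. By scaling we may assume that its points are at mutual distance at least $4$. Put
$$
\Omega_r:=\{x:\operatorname{dist}(x,Y)>r\},\qquad r\ge0 .
$$
For $p=3$ and $0\le\varepsilon<1$, an **exterior solution** on $I\times\Omega_\varepsilon$ is a distributional solution of (2.1) that belongs to $L^\infty(I;H^1(\Omega_r))$ for every $r>\varepsilon$. It is a local solution, since $H^1\subset L^6$. By the equation, it has a representative that is continuous in time with values in each $L^2(\Omega_r)$, and we always use that representative.

A **regular solution** is a solution $U\in C(\mathbb R;H^1(\mathbb R^3))$ of the cubic equation on the whole space. We use the following standard facts [8]. Each $u_0\in H^1(\mathbb R^3)$ and $t_0\in I$ determine a unique regular solution with $U(t_0)=u_0$, and
$$
\|U\|_{L^\infty(I;H^1)}+\|U\|_{L^{8/3}(I;W^{1,4})}\le C(\|u_0\|_{H^1},|I|).\tag{2.2}
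$$
Since $W^{1,4}\subset L^\infty$, this gives $\|U\|_{L^2(J;L^\infty)}\le C|J|^{1/8}$ for intervals $J\subset I$. Regularity $H^2$ persists, and Gronwall's lemma gives
$$
\|U\|_{L^\infty(I;H^2)}\le C\|u_0\|_{H^2},\qquad \|U-\tilde U\|_{L^\infty(I;L^2)}\le C\|u_0-\tilde u_0\|_2 .\tag{2.3}
$$
Here the constants depend only on $|I|$ and on the $H^1$ norms of the data.

Finally, a **time weight** is a function $\chi=\chi_0^4$, with $\chi_0\in C_c^\infty(I)$ real and $\int\chi=1$. It satisfies $|\chi''|\le C\chi^{1/2}$, and it can be chosen positive on any given compact subinterval of $I$. We write
$$
\langle f\rangle(r):=\frac1{4\pi}\int_I\int_{\mathbb S^2}\chi(t)f(t,r\omega)\,d\omega\,dt .
$$

## 3. Solutions outside a defect: main results

The first result is local in space.

**Theorem 3.1.** *Let $p\ge3$ and $0\le\varepsilon<1$. Let $u$ be a local solution on $I\times\{\varepsilon<|x|<2\}$ with*
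$$
A:=\int_I\int_{1<|x|<2}\big(|u|^2+|\nabla u|^2+|u|^{p+1}\big)\,dx\,dt<\infty .
$$

(i) *If $\varepsilon>0$, then for every time weight and every $r\in(\varepsilon,1]$,*
$$
r\,\langle|u|^2\rangle^{1/2}(r)\le\frac3{\sqrt{\log(r/\varepsilon)}}+\frac3{\log(r/\varepsilon)}+C\sqrt{1+A}\;r ,\tag{3.1}
$$
*where $C$ depends only on $\chi$ and $p$.*

(ii) *If $\varepsilon=0$, then the singularity is removable. That is, with $B=\{|x|<1\}$,*
$$
u\in L^2_{\rm loc}(I;H^1(B))\cap L^{p+1}_{\rm loc}(I;L^{p+1}(B)),
$$
*and (2.1) holds in distributions on $I\times B$.*

The first two terms in (3.1) do not depend on the solution. Taking $r=\sqrt\varepsilon$ shows that a defect of size $\varepsilon$ has effective charge $O(|\log\varepsilon|^{-1/2})$, a behaviour reminiscent of Landau's zero-charge phenomenon. This order is attained for $p=3$, and part (ii) fails for every $p<3$ (Proposition 7.1). The defocusing sign is also needed, since $-\Delta Q=Q^3$ has non-removable singularities [3].

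The regularity in (ii) does not by itself identify the solution. For the cubic equation we can identify it.

**Theorem 3.2.** *Let $p=3$. Every exterior solution on $I\times(\mathbb R^3\setminus Y)$ is the restriction of a regular solution.*

Near $Y$ we assume neither finite mass, nor any conservation law, nor any form of the singularity. The theorem is a nonlinear version of essential self-adjointness: no boundary condition is needed at $Y$, and no non-trivial one can be imposed. In this class, the Cauchy problem on the punctured space has exactly one solution if the datum is in $H^1(\mathbb R^3)$. It has none if the datum is in $H^1_\alpha(\mathbb R^3)\setminus H^1(\mathbb R^3)$.

The third result concerns defects of positive size.

**Theorem 3.3.** *Let $p=3$, let $J\subset I$ be a compact interval of positive length, and let $A>0$. There are $C,\varepsilon_0>0$, depending only on $A,I,J$ and $\#Y$, with the following property. Let $0<\varepsilon\le\varepsilon_0$ and $\delta:=|\log\varepsilon|^{-1/2}$. Let $u$ be an exterior solution on $I\times\Omega_\varepsilon$ with*
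$$
\sup_{t\in I}\|u(t)\|_{H^1(\Omega_1)}\le A .\tag{3.2}
$$

(i) *There is a regular solution $U$, with $\|U\|_{L^\infty(I;H^1)}\le C$, such that*
$$
\sup_{t\in J}\|u(t)-U(t)\|_{L^2(\Omega_{2\delta})}\le C\,|\log\varepsilon|^{-1/4}.\tag{3.3}
$$

(ii) *Suppose $u(t_0)=u_0$ on $\Omega_\varepsilon$, where $t_0\in J$ and $\|u_0\|_{H^1(\mathbb R^3)}\le A$. Then (3.3) holds for the regular solution with $U(t_0)=u_0$.*

Condition (3.2) only prevents the defect from sending an unbounded amount of energy to unit distance. It is automatic for stable Hamiltonian models. To state this, let $\mathcal W_\varepsilon$ be any real functional on $H^1(\mathbb R^3)$ that depends only on the values of its argument outside $\Omega_\varepsilon$, and set
$$
E_\varepsilon(f):=\|\nabla f\|_2^2+\tfrac12\|f\|_4^4+\mathcal W_\varepsilon(f).
$$

**Corollary 3.4.** *Let $u_0\in H^1(\mathbb R^3)$ and $T>0$. Assume that, for some $C_0$ independent of $\varepsilon$, one has $E_\varepsilon(u_0)\le C_0$, and $E_\varepsilon(f)\ge-C_0$ whenever $\|f\|_2\le\|u_0\|_2$. Let $u_\varepsilon\in C([0,T+1];H^1(\mathbb R^3))$ solve the cubic equation in $\Omega_\varepsilon$, with $u_\varepsilon(0)=u_0$, and conserve the mass and $E_\varepsilon$. Let $U$ be the regular solution with $U(0)=u_0$. Then, for small $\varepsilon$,*
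$$
\sup_{0\le t\le T}\|u_\varepsilon(t)-U(t)\|_{L^2(\mathbb R^3)}\le C\,|\log\varepsilon|^{-1/4}.
$$

This covers resonant potentials $V_\varepsilon=O(\varepsilon^{-2})$ with $-\Delta+V_\varepsilon$ uniformly bounded below, which produce $-\Delta_\alpha$ in the linear theory. It also covers any stable choice of nonlinear or nonlocal counterterms, including those for which $\|u_\varepsilon\|_4$ is unbounded.

We do not claim that the exponent $\frac14$ is optimal. For $p>3$ we prove only Theorem 3.1.

## 4. Balance laws and the radial stress

Write
$$
j[w]:=2\operatorname{Im}(\bar w\nabla w),\qquad \{F,w\}:=4\operatorname{Re}(\bar F\nabla w)-2\nabla\operatorname{Re}(\bar Fw).
$$
Suppose $w\in L^2_{\rm loc}(I;H^1_{\rm loc})$, $F\in L^2_{\rm loc}$ and $i\partial_tw=-\Delta w+F$. Then, in distributions,
$$
\partial_t|w|^2+\operatorname{div}j[w]=2\operatorname{Im}(\bar wF),\tag{4.1}
$$
$$
\partial_tj[w]+4\operatorname{div}\operatorname{Re}(\nabla\bar w\otimes\nabla w)-\nabla\Delta|w|^2=\{F,w\}.\tag{4.2}
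$$
For smooth functions this is a direct computation. The general case follows by mollification, since every product converges in $L^1_{\rm loc}$. We also note that $\{\zeta F,\zeta w\}=\zeta^2\{F,w\}$ for smooth real $\zeta$, and that
$$
\{|u|^{p-1}u,u\}=-c_p\nabla|u|^{p+1},\qquad c_p:=\frac{2(p-1)}{p+1}.
$$

For the rest of this section and in Section 5, $u$ is as in Theorem 3.1, and constants depend only on $\chi$ and $p$. Set $v:=|x|u$, let $\nabla_T$ be the tangential part of the gradient, and define
$$
\rho:=\langle|v|^2\rangle,\qquad K:=\langle|\partial_rv|^2\rangle,\qquad T:=\langle|\nabla_Tv|^2\rangle,\qquad P:=c_pr^2\langle|u|^{p+1}\rangle .
$$
We have $c_p\ge1$ and $|u|^{p+1}\ge|u|^4-1$. The Cauchy–Schwarz inequality therefore gives
$$
(\rho')^2\le4K\rho,\qquad P\ge r^2\langle|u|^4\rangle-r^2\ge\frac{\rho^2}{r^2}-r^2 .\tag{4.3}
$$

**Proposition 4.1.** *One has $\rho\in W^{2,1}_{\rm loc}(\varepsilon,2)$, and for almost every $r\in(\varepsilon,\frac32)$,*
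$$
\rho''(r)\ge4K(r)+P(r)+\int_r^{3/2}\frac{4T(s)+P(s)}{s}\,ds-C(1+A).\tag{4.4}
$$

*Proof.* Define
$$
\Phi(r):=\frac1{4\pi}\iint\chi'\,2\operatorname{Im}(\bar v\,\partial_rv)\,d\omega\,dt,\qquad \tilde\rho(r):=\frac1{4\pi}\iint\chi''|v|^2\,d\omega\,dt .
$$
Let $b\in C_c^\infty(\varepsilon,2)$. Testing (4.1) with $\chi'(t)b(|x|)$ gives $\Phi'=\tilde\rho$.

Next test (4.2) with $\chi(t)X(x)$, where $X=b(|x|)\,x/|x|$. We have
$$
\nabla X:\operatorname{Re}(\nabla\bar u\otimes\nabla u)=b'|\partial_ru|^2+\frac br|\nabla_Tu|^2,
$$
$$
\operatorname{div}X=b'+\frac{2b}r,\qquad \Delta\operatorname{div}X=b'''+\frac{4b''}r .
$$
Also $r^2|\partial_ru|^2=|\partial_rv|^2-\partial_r(|v|^2/r)$. After one integration by parts, the two terms containing $b''\rho/r$ cancel, and we obtain
$$
-\int b\,\Phi\,dr=\int\Big(b'(4K+P)-b'''\rho+\frac br(4T+2P)\Big)dr .
$$
Thus the *radial stress* $S:=4K+P-\rho''$ satisfies
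$$
S'=\frac{4T+2P}{r}+\Phi .\tag{4.5}
$$
In particular $S$ is locally absolutely continuous, and so $\rho''\in L^1_{\rm loc}$.

Fix $0\le\beta\in C_c^\infty(\frac32,2)$ with $\int\beta=1$, and put $\Theta(s):=\int_s^\infty\beta$. Every locally absolutely continuous $f$ satisfies
$$
f(r)=\int\beta f-\int_r^2\Theta f',\qquad r\le\tfrac32 .
$$
By the definition of $A$, we have $|\int\beta S|+\int_1^2(|\Phi|+|\tilde\rho|)\le CA$. Taking $f=\Phi$ gives
$$
|\Phi(r)|\le CA+\int_r^{3/2}|\tilde\rho| .
$$
Taking $f=S$, and using (4.5) and $T,P\ge0$, then gives
$$
S(r)\le CA-\int_r^{3/2}\frac{4T+2P}{s}\,ds+\frac32\int_r^{3/2}|\tilde\rho|\,ds .
$$
Finally, $|\chi''|\le C\chi^{1/2}$, Young's inequality and (4.3) yield $|\tilde\rho|\le\frac49P+C$. The last term above is therefore at most $\int_r^{3/2}P/s\,ds+C$. This proves (4.4). ∎

## 5. Regularity near the defect

Put $\delta_\varepsilon:=|\log\varepsilon|^{-1/2}$ for $\varepsilon>0$, and $\delta_0:=0$.

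**Proposition 5.1.** *The bound (3.1) holds for $\varepsilon<r\le\frac54$, the two logarithmic terms being absent if $\varepsilon=0$. If moreover $2\sqrt\varepsilon\le\delta_\varepsilon\le\frac12$, then for all $r>0$ with $\delta_\varepsilon\le r\le\frac12$,*
$$
\int_I\int_{r<|x|<2r}\chi\Big(|\nabla u|^2+\frac{|u|^2}{r^2}+|u|^{p+1}\Big)dx\,dt\le C(1+A)\,r .\tag{5.1}
$$

*Proof.* By (4.3) and (4.4), almost everywhere on $\{\rho>0\}\cap(\varepsilon,\frac32)$,
$$
\rho''\ge\frac{(\rho')^2}{\rho}+\frac{\rho^2}{r^2}-C(1+A).
$$
Since $\int_1^2\rho\le CA$, there is $r_0\in(\frac54,\frac32)$ with $\rho(r_0)\le CA$. Lemma A.1 now gives (3.1). If $\varepsilon=0$, we apply the lemma with an arbitrary positive inner radius and let that radius tend to zero.

Under the additional assumption, $\log(s/\varepsilon)\ge\frac12\delta_\varepsilon^{-2}\ge1$ for $s\ge\delta_\varepsilon/2$. Hence
$$
\rho(s)\le C(1+A)s^2,\qquad \delta_\varepsilon/2\le s\le\tfrac54 .\tag{5.2}
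$$

Choose $\theta\in C_c^\infty(\frac12,\frac52)$ with $0\le\theta\le1$ and $\theta=1$ on $[\frac34,2]$. Multiply (4.4), written in the variable $s$, by $\theta(s/r)$ and integrate. After two integrations by parts, (5.2) bounds the left side by $C(1+A)r$. On the right side, we keep $4K+P$ for $s\in(r,2r)$ and the integral term for $s\in(\frac34r,r)$. This gives
$$
\int_r^{2r}(K+P+T)\,ds\le C(1+A)\,r .
$$
Since $s^2\langle|\nabla u|^2\rangle\le2K+2\rho/s^2+T$, the bound (5.1) follows. ∎

## 6. Comparison with a regular solution

In this section $p=3$, and $u$ is an exterior solution on $I\times\Omega_\varepsilon$ that satisfies (3.2). If $\varepsilon>0$, we assume it is small and take $\delta=\delta_\varepsilon$. If $\varepsilon=0$, then $\delta\in(0,\frac12]$ is arbitrary. All constants are independent of $\varepsilon$ and $\delta$.

Fix compact intervals $J$ and $J'\subset I$, with $J$ in the interior of $J'$. Let $\Sigma:=\Omega_\delta\setminus\Omega_{2\delta}$. Choose a smooth $\zeta$ with values in $[0,1]$, supported in $\Omega_\delta$, equal to $1$ on $\Omega_{2\delta}$, and such that $|\nabla\zeta|^2+|\Delta\zeta|\le C\delta^{-2}$.

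Apply Proposition 5.1 around each point of $Y$, with a time weight that is positive on $J'$. Summing over dyadic shells and using (3.2), we get
$$
\int_{J'}\!\int_\Sigma\Big(|\nabla u|^2+\frac{|u|^2}{\delta^2}+|u|^4\Big)\le C\delta,\qquad \int_{J'}\big(\|\zeta u\|_{H^1}^2+\|\zeta u\|_4^4\big)\,dt\le C .\tag{6.1}
$$

Let $U$ be a regular solution with datum in $H^2$; the case $U=0$ is allowed. Constants may depend on an upper bound for the $H^1$ norm of this datum, but not on its $H^2$ norm. Define
$$
w:=u-U,\qquad z:=\zeta w,\qquad m(t):=\|z(t)\|_2^2,
$$
$$
D(t):=\int_\Sigma\big(|\nabla w|^2+\delta^{-2}|w|^2+|w|^4+|U|^4\big)\,dx .
$$
Since $|\Sigma|\le C\delta^3$, Hölder's inequality gives
$$
\int_\Sigma\big(|\nabla U|^2+\delta^{-2}|U|^2+|U|^4\big)\le C\delta\big(\|\nabla U\|_4^2+\|U\|_\infty^2+\|U\|_6^4\big).
$$
Together with (2.2) and (6.1), this yields
$$
\int_{J'}D\,dt\le C\delta,\qquad \int_{J'}\|z\|_4^4\,dt\le C .\tag{6.2}
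$$

For $\eta>0$ let $a(x):=(|x|^2+\eta^2)^{1/2}$. This function is convex, and
$$
|\nabla a|\le1,\qquad 0\le\Delta a\le\frac3{|x|},\qquad -\Delta^2a=\frac{15\eta^4}{a^7}.
$$
The last function is $8\pi$ times an approximate identity as $\eta\to0$. Set
$$
M_y(t):=\int\nabla a(x-y)\cdot j[z](t,x)\,dx,\qquad y\in\mathbb R^3 .
$$

**Lemma 6.1.** *One has $\partial_t|z|^2+\operatorname{div}j[z]=\sigma$, where*
$$
\|\sigma(t)\|_1\le C\Big(\|U\|_\infty^2\,m+\|U\|_\infty\,m^{1/2}\big(\|z\|_4^2+D^{1/2}\big)+D\Big).\tag{6.3}
$$
*Moreover, uniformly in $y$ and $\eta$,*
$$
\dot M_y\ge\int\Big(4\nabla^2a(x-y)(\nabla z,\nabla\bar z)-\Delta^2a(x-y)|z|^2\Big)dx-e(t),\tag{6.4}
$$
*where*
$$
e:=C\Big(\|U\|_\infty\|z\|_4^2+\|\nabla U\|_4\big(\|U\|_4\|z\|_4^2+\|z\|_4^3+D^{3/4}\big)+\delta^{-1}D\Big).
$$

*Proof.* We have $i\partial_tz=-\Delta z+\zeta F+R$ on $\mathbb R^3$, with
$$
F:=|u|^2u-|U|^2U,\qquad R:=2\nabla\zeta\cdot\nabla w+(\Delta\zeta)w .
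$$
For fixed $\delta$, $z\in L^\infty_tH^1$ and $\zeta F+R\in L^\infty_tL^2$. Hence all the densities in (4.1) and (4.2) lie in $L^\infty_tL^1_x$. These identities can therefore be tested against smooth bounded functions with bounded derivatives.

The function $R$ is supported in $\Sigma$, and
$$
\|R\|_2\le C\delta^{-1}D^{1/2},\qquad \delta^{-1}\|z\|_{L^2(\Sigma)}+\|\nabla z\|_{L^2(\Sigma)}+\Big\|\frac z{|x-y|}\Big\|_{L^2(\Sigma)}\le CD^{1/2}.\tag{6.5}
$$
The bound on the last term is Hardy's inequality on an annulus, obtained by extension and scaling.

By (4.1), $\sigma=2\zeta^2\operatorname{Im}(\bar wF)+2\operatorname{Im}(\bar zR)$. Here
$$
\operatorname{Im}(\bar wF)=(|u|^2-|U|^2)\operatorname{Im}(\bar wU)=O\big(|U|^2|w|^2+|U||w|^3\big),
$$
and $\zeta^2|w|^3\le|z|\,(|z|^2+\mathbf 1_\Sigma|w|^2)$. With (6.5), this gives (6.3).

For (6.4), observe that $F$ is the real gradient in $w$ of
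$$
\tfrac14|U+w|^4-\tfrac14|U|^4-|U|^2\operatorname{Re}(\bar Uw)=\mathcal G_2+\mathcal G_3+\mathcal G_4 ,
$$
where
$$
\mathcal G_2=(\operatorname{Re}\bar Uw)^2+\tfrac12|U|^2|w|^2,\qquad \mathcal G_3=|w|^2\operatorname{Re}(\bar Uw),\qquad \mathcal G_4=\tfrac14|w|^4 .
$$
Euler's identity gives $\operatorname{Re}(\bar Fw)=2\mathcal G_2+3\mathcal G_3+4\mathcal G_4$. By the chain rule, $\{F,w\}=-\nabla\Pi+\mathcal E$, with
$$
\Pi:=|w|^4+2|w|^2\operatorname{Re}(\bar Uw)\ge-|U|^2|w|^2,\qquad |\mathcal E|\le C|\nabla U|\big(|U||w|^2+|w|^3\big).
$$
Testing (4.2) for $z$ with $\nabla a(x-y)$ produces the integral in (6.4), plus
$$
\int\Delta a\,\big(\zeta^2\Pi+2\operatorname{Re}(\bar Rz)\big)+\int\nabla a\cdot\big(\zeta^2\mathcal E+\Pi\,\nabla\zeta^2+4\operatorname{Re}(\bar R\nabla z)\big).
$$

We estimate these terms in turn. By Hardy's inequality,
$$
\int\Delta a\,\zeta^2\Pi\ge-3\int\frac{|U|^2|z|^2}{|x-y|}\ge-6\|\nabla U\|_2\|U\|_\infty\|z\|_4^2 .
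$$
The term with $\mathcal E$ is bounded by the middle term of $e$, by Hölder's inequality. The term with $\Pi\nabla\zeta^2$ is $O(\delta^{-1}D)$. By (6.5), so are the two terms with $R$. ∎

**Lemma 6.2.** *One has $|M_y(t)|\le C$ for all $t\in J$, $y\in\mathbb R^3$ and $\eta>0$. Moreover, $\big|\|\zeta u(t)\|_2^2-\|\zeta u(t')\|_2^2\big|\le C\delta$ for $t,t'\in J'$.*

*Proof.* First take $U=0$, and denote the corresponding functional by $M^0_y$. The second claim follows from (6.2) and (6.3). Together with (6.1), it gives $\sup_{J'}\|\zeta u\|_2\le C$.

By (6.4) we have $\dot M^0_y\ge-C\delta^{-1}D$, and the right side is bounded in $L^1(J')$. So $M_y^0(t)\le M^0_y(t')+C$ whenever $t\le t'$ in $J'$. Also $\int_{J'}|M^0_y|\,dt\le C$ by (6.1). Averaging over the parts of $J'$ to the right and to the left of $J$ gives $|M_y^0|\le C$ on $J$.

For general $U$, put $f=\zeta u$ and $g=\zeta U$. Then
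$$
j[f-g]-j[f]=j[g]-2\operatorname{Im}(\bar f\nabla g+\bar g\nabla f).
$$
Integrating the last term by parts and using Hardy's inequality, we find
$$
|M_y-M^0_y|\le C(\|f\|_2+\|g\|_2)\|\nabla g\|_2 .
$$
The right side is bounded, because $\|\nabla g\|_2\le C\|\nabla U\|_2$, again by Hardy's inequality. ∎

**Proposition 6.3.** *Let $t_0\in J$, and let $u_0$ satisfy*
$$
\|u_0\|_{H^1(\mathbb R^3)}\le A',\qquad \|\zeta(u(t_0)-u_0)\|_2^2\le A'\delta .
$$
*Let $U_*$ be the regular solution with $U_*(t_0)=u_0$. There are $C,\delta_*>0$, depending only on $A,A',I,J$ and $\#Y$, such that for $\delta\le\delta_*$,*
$$
\sup_{t\in J}\|\zeta(u(t)-U_*(t))\|_2^2\le C\delta .
$$

*Proof.* Let $U$ be the regular solution whose value at $t_0$ is the truncation of $u_0$ to frequencies at most $\delta^{-1/2}$. By (2.3),
$$
\|U-U_*\|^2_{L^\infty(I;L^2)}\le C\delta,\qquad m(t_0)\le C\delta,\qquad \|U\|_{L^\infty(I;H^2)}\le C\delta^{-1/2}.
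$$
The Gagliardo–Nirenberg inequality then gives
$$
\Gamma:=\|\nabla U\|_{L^4(I\times\mathbb R^3)}\le C\delta^{-3/8}.
$$
It suffices to prove that $m\le C\delta$ on $J$.

Consider the interaction functional
$$
\mathcal I(t):=\int|z(t,y)|^2M_y(t)\,dy .
$$
By Lemma 6.2, $|\mathcal I|\le Cm$. For fixed $\delta$ and $\eta$ it is Lipschitz in $t$, and
$$
\dot{\mathcal I}=\int|z(y)|^2\dot M_y\,dy-\iint\nabla^2a(x-y)\big(j[z](x),j[z](y)\big)\,dx\,dy+\int\sigma(y)M_y\,dy .
$$
The matrix $\nabla^2a$ is even and non-negative. The Cauchy–Schwarz inequality and the symmetry $x\leftrightarrow y$ therefore bound the double integral by
$$
4\iint|z(y)|^2\,\nabla^2a(x-y)\big(\nabla z(x),\nabla\bar z(x)\big)\,dx\,dy .
$$
Using (6.4) and Lemma 6.2, we obtain
$$
\iint(-\Delta^2a)(x-y)\,|z(x)|^2|z(y)|^2\,dx\,dy\le\dot{\mathcal I}+m\,e+C\|\sigma\|_1 .\tag{6.6}
$$

Let $J_0\subset J$ be an interval, and write
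$$
\bar m:=\sup_{J_0}m,\qquad Z:=\int_{J_0}\|z\|_4^4\,dt,\qquad \kappa:=\|U\|_{L^2(J_0;L^\infty)}\le C|J_0|^{1/8}.
$$
Assume $\kappa\le1$. By (6.2) we have $Z\le C$, so $Z^{3/4}\le CZ^{1/2}$. Hölder's inequality in time and (6.2) then give
$$
\int_{J_0}e\,dt\le C\big(1+\Gamma(Z+\delta)^{1/2}\big),\qquad \int_{J_0}\|\sigma\|_1\,dt\le C\kappa(\bar m+Z)+C\delta .\tag{6.7}
$$
Integrate (6.6) over $J_0$ and let $\eta\to0$. The result is
$$
Z\le C\bar m+C\,\Gamma\bar m\,(Z+\delta)^{1/2}+C\kappa Z+C\delta .
$$

Suppose that $\Gamma^2\bar m\le1$, and that $|J_0|\le\tau$ for a small $\tau$ independent of $\delta$. Young's inequality then gives $Z\le C(\bar m+\delta)$. Since $|\dot m|\le\|\sigma\|_1$, the second bound in (6.7) yields, for every $t_*\in J_0$,
$$
\bar m\le m(t_*)+C\kappa\bar m+C\delta .
$$
After decreasing $\tau$, this becomes $\bar m\le2m(t_*)+C\delta$.

We iterate this bound at most $1+|J|/\tau$ times in each direction from $t_0$. We conclude that $m\le C_1\delta$ on every subinterval of $J$ that contains $t_0$ and on which $\Gamma^2m\le1$. For small $\delta$ we have $\Gamma^2m(t_0)<1$ and $C_1\Gamma^2\delta\le C\delta^{1/4}\le\frac12$. Since $m$ is continuous, the bound $m\le C_1\delta$ holds on all of $J$. ∎

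## 7. Proofs of the main results and the transition at $p=3$

*Proof of Theorem 3.1.* Part (i) is contained in Proposition 5.1.

For (ii), sum (5.1) over dyadic shells. This shows that $|\nabla u|^2$, $|u|^2/|x|^2$ and $|u|^{p+1}$ are integrable on $J\times(B\setminus\{0\})$ for every compact $J\subset I$.

Let $\zeta_r$ be a smooth cut-off that vanishes on $\{|x|\le r\}$, equals $1$ on $\{|x|\ge2r\}$, and satisfies $|\nabla\zeta_r|\le C/r$. By (5.1), $u\nabla\zeta_r\to0$ in $L^2(J\times B)$ as $r\to0$. Hence $\zeta_ru\to u$ in $L^2(J;H^1(B))$.

Now test (2.1) with $\zeta_r\varphi$, where $\varphi\in C_c^\infty(I\times B)$. The only additional term is $\iint\varphi\,\nabla u\cdot\nabla\zeta_r$, which is $O(r)$ by (5.1). Letting $r\to0$ proves the claim. ∎

*Proof of Theorem 3.2.* By Theorem 3.1(ii) there is $t_0\in I$ with $u_0:=u(t_0)\in H^1(\mathbb R^3)$. Let $U_*$ be the regular solution with $U_*(t_0)=u_0$. For every compact interval $J\subset I$ containing $t_0$, Proposition 6.3 applies with $\varepsilon=0$ and with arbitrarily small $\delta$. Letting $\delta\to0$ gives $u=U_*$ on $J$. ∎

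*Proof of Theorem 3.3.* Part (ii) is immediate from Proposition 6.3.

For (i), use (6.1) to choose $t_0\in J$ such that $u_0:=\zeta u(t_0)$ has $H^1$ norm at most $C$. By Hardy's inequality,
$$
\|\zeta(u(t_0)-u_0)\|_2=\|(1-\zeta)u_0\|_2\le C\delta .
$$
So Proposition 6.3 applies again. ∎

*Proof of Corollary 3.4.* Take a smooth partition $\theta_1^2+\theta_2^2=1$, with $\theta_1=1$ outside $\Omega_{1/2}$ and $\theta_1=0$ on $\Omega_1$. For $\varepsilon<\frac12$ we have $\mathcal W_\varepsilon(\theta_1f)=\mathcal W_\varepsilon(f)$. The IMS localisation formula therefore gives
$$
E_\varepsilon(f)\ge E_\varepsilon(\theta_1f)+\|\nabla(\theta_2f)\|_2^2-C\|f\|_2^2 .
$$
By stability and the conservation laws, $u_\varepsilon(t)$ is bounded in $H^1(\Omega_1)$, uniformly in $t$ and $\varepsilon$.

Extend $u_\varepsilon$ to negative times by $U$. The result is an exterior solution on $(-1,T+1)\times\Omega_\varepsilon$ that satisfies (3.2). Proposition 6.3 gives $\|\zeta(u_\varepsilon-U)\|_2^2\le C\delta$ on $[0,T]$.

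It remains to estimate the region near $Y$. Conservation of mass, Lemma 6.2 and Hardy's inequality give
$$
\int(1-\zeta^2)|u_\varepsilon(t)|^2\le\int(1-\zeta^2)|u_0|^2+C\delta\le C\delta,\qquad \int(1-\zeta^2)|U(t)|^2\le C\delta^2 .
$$
Adding these bounds completes the proof. ∎

The transition at $p=3$ is already visible on standing waves. The first part of the next statement is classical [22], and we include a short proof of both parts.

**Proposition 7.1.** *Consider classical solutions $u=e^{it}Q(|x|)$ of (2.1) with*
$$
c\,e^{-r}\le rQ(r)\le2c\,e^{-r},\qquad c>0 .\tag{7.1}
$$

(i) *If $1<p<3$, such a solution exists on $\mathbb R^3\setminus\{0\}$ for all small $c$. It has finite mass, and finite energy away from the origin, but its singularity is not removable.*

(ii) *If $p=3$ and $0<\varepsilon<\frac12$, such a solution exists on $\{|x|>\varepsilon\}$ with $c=c_0|\log\varepsilon|^{-1/2}$, where $c_0>0$ is an absolute constant. Hence the order of the leading term in (3.1) cannot be improved.*

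*Proof.* Set $g(r)=re^rQ(r)$. The equation for $Q$ follows from
$$
g(r)=c+\int_r^\infty\frac{1-e^{-2(s-r)}}2\,s^{1-p}e^{-(p-1)s}g(s)^p\,ds .
$$
For $r>\varepsilon$, the integral of the kernel is at most
$$
k_\varepsilon:=\int_\varepsilon^\infty s^{2-p}e^{-(p-1)s}\,ds .
$$
If $p(2c)^{p-1}k_\varepsilon\le\frac12$, the right side is a contraction, in the uniform norm, on the set of continuous functions with $c\le g\le2c$.

For $p<3$ we have $k_0<\infty$, and for $p=3$ we have $k_\varepsilon\le1+|\log\varepsilon|$. This gives existence in both cases. Differentiating the integral equation shows that $Q'$ also decays exponentially. In case (i), (7.1) shows that $Q/|x|$ is not square integrable near the origin, so $Q\notin H^1$ there. ∎

## Appendix A. A barrier for a differential inequality

**Lemma A.1.** *Let $0<\varepsilon<1\le r_0$ and $B\ge0$. Let $\rho\ge0$ belong to $W^{2,1}_{\rm loc}$ on an open interval containing $(\varepsilon,r_0]$. Assume that, almost everywhere on $\{\rho>0\}\cap(\varepsilon,r_0)$,*
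$$
\rho''\ge\frac{(\rho')^2}\rho+\frac{\rho^2}{r^2}-B .
$$
*Put $\Lambda:=\max\{B,\rho(r_0)\}^{1/2}$. Then, for $\varepsilon<r\le r_0$,*
$$
\sqrt{\rho(r)}\le\frac3{\sqrt{\log(r/\varepsilon)}}+\frac3{\log(r/\varepsilon)}+\Lambda r .
$$

*Proof.* Fix $\varepsilon'\in(\varepsilon,r_0)$. For $r>\varepsilon'$ set
$$
L:=\log(r/\varepsilon'),\qquad h:=3(L^{-1/2}+L^{-1}),\qquad \phi:=h+\Lambda r .
$$
Direct computation gives
$$
-rh'=\tfrac32L^{-3/2}+3L^{-2},\qquad r^2h''=-rh'+\tfrac94L^{-5/2}+6L^{-3},
$$
$$
h^3=27\big(L^{-3/2}+3L^{-2}+3L^{-5/2}+L^{-3}\big).
$$
Hence $h'<0$, $rh''\ge|h'|$ and $h^3\ge4r^2h''$. In particular $\phi^4/r^2\ge4\phi h''$ and $\phi h''\ge\Lambda|h'|$. It follows that
$$
\frac{\phi^4}{r^2}-2\phi\phi''+2(\phi')^2\ge2\Lambda|h'|+2(\Lambda-|h'|)^2\ge\tfrac32\Lambda^2\ge B .
$$
Equivalently,
$$
(\log\phi^2)''\le\frac{\phi^2}{r^2}-\frac B{\phi^2}.
$$
On the other hand, the assumption on $\rho$ reads
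$$
(\log\rho)''\ge\frac{\rho}{r^2}-\frac B\rho ,
$$
and the right side is increasing in $\rho$.

Thus $\log(\rho/\phi^2)$ is convex on each component of the set $\{\rho>\phi^2\}$. Near $\varepsilon'$ we have $\rho<\phi^2$, because $\rho$ is bounded there while $\phi\to\infty$. Also $\rho(r_0)<\phi(r_0)^2$. So $\log(\rho/\phi^2)$ would vanish at both ends of such a component and be positive inside, which is impossible for a convex function. Therefore $\rho\le\phi^2$ on $(\varepsilon',r_0]$. Letting $\varepsilon'\downarrow\varepsilon$ finishes the proof. ∎
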